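\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{que}[thm]{Question}
\newtheorem{remark}[thm]{Remark}

\title[A packing proof of the Kleinbock--Wadleigh law]{A packing proof of the zero-one law\\ for improvements to Dirichlet's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the zero-one law of Kleinbock and Wadleigh for $\psi$-Dirichlet real numbers. In the divergence case we show that a set of such numbers of positive measure would produce disjoint intervals of infinite total length inside $[-1,3]$. The proof needs no continued fractions, no dynamics, and no independence estimate of any kind.
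\end{abstract}

\maketitle

\section{Introduction and motivation}\label{intro}

\noindent The subject of this note is the following consequence of the pigeonhole principle \cite[Theorem I.I]{Ca}. It is also the only result on Diophantine approximation that our proof will use.

\begin{thm}[Dirichlet]\label{dirichlet}
Let $x$ be real and $t>1$. Then some integers $p,q$ satisfy $|qx-p|\le 1/t$ and $0<q<t$.
\end{thm}

To ask how far the bound $1/t$ can be lowered, fix $t_0\ge1$ and a function $\psi:[t_0,\infty)\to(0,\infty)$. Let us say that $x$ \emph{fails at} $t$ if
\[
|qx-p|\ge\psi(t)\quad\text{for all integers $p,q$ with } 0<q<t.
\]
Following \cite{KW}, we call $x$ \emph{$\psi$-Dirichlet}, and write $x\in D(\psi)$, if the set of $t$ at which $x$ fails is bounded. The set $D(\psi)$ is invariant under integer translations.

Davenport and Schmidt \cite{DS} showed that $D(\psi)$ is Lebesgue null when $\psi(t)=c/t$ with $c<1$. Kleinbock and Wadleigh found the exact threshold, which is a counterpart of Khintchine's Theorem for uniform approximation.

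\begin{thm}[{\cite[Theorem 1.8]{KW}}]\label{main}
Assume that $\psi$ is non-increasing, and that
\[
F(t):=1-t\psi(t)
\]
is positive and non-increasing on $[t_0,\infty)$. Then almost every real number is $\psi$-Dirichlet if the series
\begin{equation}\label{series}
\sum_{n\ge t_0}\frac{F(n)}{n}\log\frac1{F(n)}
\end{equation}
converges, and almost no real number is $\psi$-Dirichlet if it diverges.
\end{thm}

\noindent For instance, if $F(t)=(\log t)^{-1}(\log\log t)^{-k}$ for large $t$, then $D(\psi)$ is conull for $k>2$ and null for $k\le2$.

\smallskip
We know of two routes to this theorem in the literature.
\begin{itemize}
\item In \cite{KW} the problem is translated into one about products $a_na_{n+1}$ of partial quotients. This is solved with two theorems of Philipp \cite{Ph}: a mixing estimate for the Gauss map, and a Borel--Cantelli lemma for weakly dependent events. Almost sure bounds on the denominators $q_n$ then convert the index $n$ back into the parameter $t$. The middle step was extended to longer products in \cite{HWX,BHKW}.
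\item Kleinbock, Str\"ombergsson and Yu \cite{KSY} work on the space of lattices, using effective equidistribution and double mixing. Their divergence result has an extra hypothesis, which Str\"ombergsson and Yu \cite{SY} recently removed.
\end{itemize}
Both routes handle divergence by bounding the correlations between failures at different scales. We show that this is unnecessary. Let $S$ be the set of numbers in $[0,1]$ that never fail after a given time. Beside each fraction close to $S$ we place a row of explicit intervals. All these intervals are \emph{pairwise disjoint}, because an overlap would force a point of $S$ to fail. Hence their total length is finite. But if $S$ has positive measure, then by Theorem \ref{dirichlet} a positive proportion of all fractions are close to $S$, and finiteness of the total length forces \eqref{series} to converge.

\smallskip
In \S\ref{farey} we locate the numbers that fail and prove the disjointness statement, Lemma \ref{disjoint}, which is the new step. In \S\ref{lengths} we add up lengths to obtain both halves of Theorem \ref{main}. The final section relates the argument to earlier ideas and to the problem in higher dimensions.

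\section{Farey neighbors}\label{farey}

\noindent From now on $\psi$ is as in Theorem \ref{main}. For $q>0$ and $r\ge t_0$ put
\[
\ell(q,r):=\min\left\{\frac{F(r)}{qr},\ \frac1{r^2}\right\}.
\]
This function is non-increasing in each variable.

Fractions are written in lowest terms with positive denominators. Two fractions $a/q<b/r$ are \emph{neighbors} if $bq-ar=1$; their distance is then $1/(qr)$. For neighbors and any integers $p$ and $k>0$,
\begin{equation}\label{between}
\frac aq<\frac pk<\frac br\quad\Longrightarrow\quad k=r(pq-ak)+q(bk-pr)\ge r+q.
\end{equation}

\begin{lem}\label{fail}\leavevmode
\begin{itemize}
\item[(i)] If $x$ fails at some $t>t_0$, then $|x-b/r|\le\ell(q,r)$ for some integers $b,q,r$ with $0<q<t\le r$ and $bq\equiv\pm1\pmod r$.
\item[(ii)] If $a/q<b/r$ are neighbors, $r\ge t_0$, and $0\le b/r-x\le\ell(q,r)$, then $x$ fails at $r$.
\end{itemize}
\end{lem}

\begin{proof}
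(i) Choose integers $a,q$ with $0<q<t$ that minimize $\alpha:=|qx-a|$. Then $0<\psi(t)\le\alpha\le1/2$, and $a,q$ are coprime. The statement is symmetric under $x\mapsto-x$, so we may assume $\alpha=qx-a$. Take integers $b,r$ with $bq-ar=1$ and put $\beta:=b-rx$, so that
\begin{equation}\label{det}
r\alpha+q\beta=1.
\end{equation}
Adding a multiple of $(a,q)$ to $(b,r)$, we arrange that $0\le\beta<\alpha$.

Now \eqref{det} gives $r>-q>-t$. Minimality of $\alpha$ excludes $0<|r|<t$, and $r=0$ would give $\beta=b=1>\alpha$. Hence $r\ge t$, and so $\alpha\ge\psi(r)$. By \eqref{det} again, $q\beta\le1-r\psi(r)=F(r)$ and $r\beta<r\alpha\le1$. Therefore $|x-b/r|=\beta/r\le\ell(q,r)$.

\smallskip
(ii) We have $x=s\,a/q+(1-s)\,b/r$ with $0\le s\le F(r)<1$. Let $p,k$ be integers with $0<k<r$. By \eqref{between}, the numbers $ka/q-p$ and $kb/r-p$ do not have opposite signs. The second is a nonzero multiple of $1/r$. Hence $|kx-p|\ge(1-s)/r\ge\psi(r)$.
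\end{proof}

Fix an integer $T\ge\max\{2,t_0\}$ and consider the Borel set
\[
S=S_T:=\{x\in[0,1]: x\text{ fails at no integer }t\ge T\}.
\]
Call a fraction $a/q$ \emph{good} if $|x-a/q|<1/q^2$ for some $x\in S$. To every pair of neighbors $a/q<b/r$ with $a/q$ good and $r\ge Tq$, attach the interval
\begin{equation}\label{J}
\left(\frac br-\frac{\ell(q,r)}4,\ \frac br\right).
\end{equation}
It is contained in $(a/q,b/r)$, and hence in $[-1,3]$.

\begin{lem}\label{disjoint}
The intervals attached to distinct pairs are disjoint.
\end{lem}

\begin{proof}
Suppose that $y$ lies in the intervals of two distinct pairs $a/q<b/r$ and $a'/q'<b'/r'$.

First let $a/q=a'/q'$, and say $r<r'$. Since $ar\equiv ar'\equiv-1\pmod q$, we have $r'\ge r+q$. This gives the contradiction
\[
\frac br-y>\frac br-\frac{b'}{r'}=\frac1{qr}-\frac1{qr'}\ge\frac1{r(r+q)}>\frac{\ell(q,r)}4.
\]

Otherwise we may assume $a/q<a'/q'<y<b/r$. Then $q'>r$ by \eqref{between}, so
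\[
d:=\frac br-\frac{a'}{q'}\ge\frac1{rq'}>\frac1{(q')^2}.
\]
As $r'\ge2q'$, we have $y-a'/q'<1/(q'r')<d/2$, and thus $d/2<b/r-y<\ell(q,r)/4$. Since $a'/q'$ is good, some $x\in S$ satisfies $|x-a'/q'|<d$. For this $x$,
\[
0<\frac br-x<2d<\ell(q,r).
\]
By Lemma \ref{fail}(ii), $x$ fails at $r\ge T$, contrary to the definition of $S$.
\end{proof}

\section{Covering and packing}\label{lengths}

\noindent Both halves of the theorem lead to the same double series. We denote Lebesgue measure by $\lambda$.

\begin{lem}\label{sum}
For each $K\ge1$, the series \eqref{series} converges if and only if
\[
L_K:=\sum_{r\ge t_0}\ \sum_{1\le q\le r/K}\ell(q,r)<\infty.
\]
\end{lem}

\begin{proof}
Splitting the range of integration at $u=rF(r)$, we find
\[
h(r):=\int_0^r\ell(u,r)\,du=\frac{F(r)}r\left(1+\log\frac1{F(r)}\right).
\]
Since $F(r)\le F(t_0)<1$, the series $\sum h(r)$ converges exactly when \eqref{series} does. The integrand is non-increasing and at most $1/r^2$, so
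\[
\frac{h(r)}K\le\int_0^{r/K}\ell(u,r)\,du\le\frac1{r^2}+\sum_{1\le q\le r/K}\ell(q,r)\le\frac1{r^2}+h(r).
\]
Now sum over $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Convergence.} For integers $1\le q\le r$ with $r\ge t_0$, let $E(q,r)$ be the set of points of $\R/\Z$ within $\ell(q,r)$ of some $b/r$ with $bq\equiv\pm1\pmod r$. There are at most two such $b$ modulo $r$, so $\sum\lambda\big(E(q,r)\big)\le4L_1<\infty$. Hence almost every $x$ lies in only finitely many of the sets $E(q,r)$. By Lemma \ref{fail}(i), every such $x$ is $\psi$-Dirichlet.

\smallskip
\emph{Divergence.} Since $D(\psi)\cap[0,1]\subset\bigcup_TS_T$, it suffices to show that each $S=S_T$ is null. Let $N(q)$ be the number of good fractions with denominator $q$, and put
\[
w(q):=\sum_{r\ge(T+1)q}\ell(q,r).
\]
The numbers $w(q)$ are finite and non-increasing, and $\sum_qw(q)=L_{T+1}=\infty$.

A good fraction $a/q$ has a neighbor $b/r$ on its right for every $r>0$ with $ar\equiv-1\pmod q$. Each block $jq\le r<(j+1)q$ with $j\ge T$ contains one such $r$. So the intervals \eqref{J} coming from $a/q$ have total length at least
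\[
\frac14\sum_{j\ge T+1}\ell(q,jq)\ge\frac{w(q)}{4q}.
\]
All the intervals lie in $[-1,3]$ and are disjoint by Lemma \ref{disjoint}. Therefore
\begin{equation}\label{packing}
\sum_{q\ge1}\frac{N(q)}q\,w(q)\le16.
\end{equation}

On the other hand, let $Q\in\N$ and $x\in S$. Theorem \ref{dirichlet} with $t=Q+1$ gives, after cancelling common factors, a fraction $a/q$ with $q\le Q$ and $|x-a/q|<1/(qQ)\le1/q^2$. This fraction is good. Thus $\lambda(S)\le\sum_{q\le Q}2N(q)/(qQ)$, that is,
\begin{equation}\label{count}
C_Q:=\sum_{q\le Q}\left(\frac{N(q)}q-\frac{\lambda(S)}2\right)\ge0\quad\text{for all }Q\in\N.
\end{equation}
Summation by parts gives
\[
\sum_{q\le Q}\left(\frac{N(q)}q-\frac{\lambda(S)}2\right)w(q)=C_Q\,w(Q)+\sum_{q<Q}C_q\big(w(q)-w(q+1)\big)\ge0.
\]
Together with \eqref{packing}, this yields $\lambda(S)\sum_{q\le Q}w(q)\le32$. Letting $Q\to\infty$, we get $\lambda(S)=0$.
\end{proof}

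\begin{remark}
The proof does not assume $F(t)\to0$. In particular, the result of Davenport and Schmidt quoted in \S\ref{intro}, which is an input in \cite{KW}, is obtained here as a special case.
\end{remark}

\section{Earlier ideas and higher dimensions}\label{concl}

\noindent Several of our ingredients have precedents. Lemma \ref{fail} takes the place of \cite[Lemmas 2.1 and 2.2]{KW}, and \eqref{det} is a form of the classical identity for consecutive convergents used there. Integrals like the one in Lemma \ref{sum} produce the logarithms in the measure estimate of \cite{KSY}. Counting fractions by means of Dirichlet's Theorem, as in \eqref{count}, is standard in the theory of regular and ubiquitous systems \cite{BS,BDV}.

The idea of removing new pieces next to the points that have survived so far goes back to the classical proof of the Borel--Bernstein Theorem \cite[Theorem 30]{Kh}. One could use that argument in \cite{KW} instead of Philipp's theorems. One would then still need the translation into partial quotients, a distortion estimate on cylinders, the almost sure bounds on $q_n$, and a condensation argument to change the index of summation. These steps do not arise above, because our intervals are indexed by denominators from the start and are exactly disjoint.

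Str\"ombergsson and Yu \cite{SY} also shrink their targets to gain disjointness. Their disjointness holds over a short range of times and feeds into a correlation estimate, with effective double equidistribution handling distant times. In Lemma \ref{disjoint}, keeping only the fractions close to $S$ gives disjointness across all scales at once.

The methods of \cite{KSY,SY} apply to systems of $m$ linear forms in $n$ variables, whereas ours relies on the ordering of the real line through \eqref{between}. This leaves the following open.

\begin{que}
Can the divergence half of the zero-one law in \cite{SY} be proved by a packing argument when $m+n>2$?
\end{que}

\begin{thebibliography}{BHKW}

\bibitem[BS]{BS} A. Baker and W. M. Schmidt, \emph{Diophantine approximation and Hausdorff dimension}, Proc. London Math. Soc. (3) \textbf{21} (1970), 1--11.

\bibitem[BHKW]{BHKW} A. Bakhtawar, M. Hussain, D. Kleinbock and B.-W. Wang, \emph{Metrical properties for the weighted products of multiple partial quotients in continued fractions}, arXiv:2202.11212.

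\bibitem[BDV]{BDV} V. Beresnevich, D. Dickinson and S. Velani, \emph{Measure theoretic laws for lim sup sets}, Mem. Amer. Math. Soc. \textbf{179} (2006), no. 846.

\bibitem[Ca]{Ca} J. W. S. Cassels, \emph{An introduction to Diophantine approximation}, Cambridge University Press, 1957.

\bibitem[DS]{DS} H. Davenport and W. M. Schmidt, \emph{Dirichlet's theorem on diophantine approximation}, Symposia Mathematica, Vol. IV, Academic Press, 1970, 113--132.

\bibitem[HWX]{HWX} L. Huang, J. Wu and J. Xu, \emph{Metric properties of the product of consecutive partial quotients in continued fractions}, Israel J. Math. \textbf{238} (2020), 901--943.

\bibitem[Kh]{Kh} A. Ya. Khintchine, \emph{Continued fractions}, University of Chicago Press, 1964.

\bibitem[KSY]{KSY} D. Kleinbock, A. Str\"ombergsson and S. Yu, \emph{A measure estimate in geometry of numbers and improvements to Dirichlet's theorem}, Proc. London Math. Soc. (3) \textbf{125} (2022), 778--824; arXiv:2108.04638.

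\bibitem[KW]{KW} D. Kleinbock and N. Wadleigh, \emph{A zero-one law for improvements to Dirichlet's Theorem}, Proc. Amer. Math. Soc. \textbf{146} (2018), 1833--1844; arXiv:1609.06780.

\bibitem[Ph]{Ph} W. Philipp, \emph{Some metrical theorems in number theory}, Pacific J. Math. \textbf{20} (1967), 109--127.

\bibitem[SY]{SY} A. Str\"ombergsson and S. Yu, \emph{A zero-one law for improvements to Dirichlet's theorem in arbitrary dimension}, preprint (2026), arXiv:2602.16258.

\end{thebibliography}

\end{document}
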